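\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem*{prob*}{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\ELP}{\mathsf{ELP}}
\newcommand{\W}{\mathsf W}
\newcommand{\sq}{\operatorname{sq}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}

\title{How far can a twisted Hilbert space be from its dual?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove: 1) There is a twisted Hilbert space $\W$ containing, for every $n$, a complemented $n$-dimensional subspace at distance at least $c\log n$ from every subspace of every quotient of $\ell_2(\W^*)$, and the same holds with $\W$ and $\W^*$ exchanged. The order $\log n$ is optimal. This strengthens the main theorem of [J.M.F. Castillo, W.H.G. Corr\^ea, \emph{A twisted Hilbert space not isomorphic to its dual}, arXiv:2603.22484]. 2) The Enflo--Lindenstrauss--Pisier space is not isomorphic to its dual, even locally; this solves the main problem left open in that paper. 3) The largest distance between an $n$-dimensional twisted Hilbert space and its dual has order $\log n$. 4) For every nontrivial twisted Hilbert space $Z$, the spaces $\ell_2(Z)$ and $\ell_2(Z^*)$ have a common non-Hilbertian subspace.
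\end{abstract}

\maketitle

\section{Introduction}

Terminology and notation are collected in Section 2. Cabello \cite{cabello} asked whether twisted Hilbert spaces are always isomorphic to their duals, as those generated by centralizers are. Castillo and Corr\^ea \cite{cc} have shown that they are not. Their examples $Z(\varphi,\psi)$ are pullbacks of two spaces $Z(\varphi)$, $Z(\psi)$ of Kalton--Peck type \cite{kp}, taken from the family constructed in \cite{cd}, and their argument works with infinite block sequences. These examples stay close to their duals. Indeed, $Z(\varphi,\psi)$ is a subspace of $Z(\varphi)\oplus Z(\psi)$ and has both summands as quotients. Since the summands are self-dual, $Z(\varphi,\psi)^*$ is a quotient of $Z(\varphi,\psi)\oplus Z(\varphi,\psi)$.

We determine how large the failure of self-duality can be. We construct a twisted Hilbert space $\W$ such that neither of $\W$, $\W^*$ is crudely finitely representable in a quotient of an $\ell_2$-sum of copies of the other. The distortion in dimension $n$ has order $\log n$, which is the most a twisted Hilbert space allows (Theorem \ref{main}). We then show that the first twisted Hilbert space ever constructed, the space $\ELP$ of Enflo, Lindenstrauss and Pisier \cite{elp}, has the same qualitative property (Theorem \ref{elpthm}). It was proved in \cite{cc} that its defining sequence is not equivalent to the dual sequence. Whether the space is isomorphic to its dual, or comes from a centralizer, was the main question left open there. Both answers are negative.

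Two further strengthenings suggest themselves, and both turn out to be false. The distance between an $n$-dimensional twisted Hilbert space and its dual never reaches the a priori bound $\log^2n$: it is $O(\log n)$ (Theorem \ref{bm}). And, unless $Z$ is Hilbertian, $\ell_2(Z)$ and $\ell_2(Z^*)$ always have a non-Hilbertian subspace in common (Theorem \ref{common}).

We separate a space from its dual by means of the norms of vector valued extensions of operators on $L_2$, a method that goes back to Kwapie\'n \cite{kwapien} and Hernandez \cite{hernandez}. The space $\W$ is obtained by applying a truncated Kalton--Peck formula to the coefficients of a vector with respect to a very redundant system. Kalton--Peck maps have been combined with Fourier coefficients before, for other purposes, in \cite{fourier}. For background on twisted sums we refer to \cite{hmbst}.

\section{Preliminaries}

Banach spaces are real. A complex space is regarded as a real one, which does not change its dual, so the results of Section 3 also hold for complex scalars. We write $|\cdot|$ for Hilbert norms, $\|\cdot\|_r$ for the $L_r$-norm of a random vector and $d(\cdot,\cdot)$ for the Banach--Mazur distance. The symbols $\lesssim$, $\gtrsim$ denote inequalities up to absolute constants. The letters $\varepsilon_s,\varepsilon'_s$ and $\gamma_j$ stand for independent random signs and standard Gaussian variables.

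\subsection{Quasilinear maps and twisted Hilbert spaces}

A \emph{twisted Hilbert space} is a Banach space $Z$ with a subspace $Y$ such that $Y$ and $Z/Y$ are isomorphic to Hilbert spaces. We write $q:Z\to Z/Y$ for the quotient map. The space is \emph{nontrivial} if it is not isomorphic to a Hilbert space. We call it \emph{isometric} if $Y$ and $Z/Y$ are isometric to Hilbert spaces. This can always be achieved by renorming: choose Hilbert norms with $|y|\le\|y\|$ on $Y$ and $|qz|\ge\|qz\|$ on $Z/Y$, and take
$$\max\Big\{\inf_{y\in Y}\big(|y|+\|z-y\|\big),\ |qz|\Big\}.$$
Isometric twisted Hilbert spaces are stable under duality and $\ell_2$-sums.

A homogeneous map $\Phi:H\to H'$ between Hilbert spaces is \emph{quasilinear}, with constant $Q$, if $|\Phi(x+y)-\Phi x-\Phi y|\le Q(|x|+|y|)$. It generates the twisted Hilbert space $H'\oplus_\Phi H$, which is $H'\times H$ with the quasinorm
$$\|(u,x)\|_\Phi=|u-\Phi x|+|x|.$$
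By Kalton's theorem \cite{kalton} this is equivalent to a norm, with constants depending only on $Q$. All our maps have $Q\lesssim1$, and we always give $H'\oplus_\Phi H$ a uniformly equivalent norm that makes it isometric.

\subsection{Vector valued extensions}

Let $T:L_2(\mu)\to L_2(\mu')$ be an operator, where $\mu,\mu'$ are measures on finite sets. For a Banach space $E$, let $\|T\|_E$ be the norm of $T\otimes\id_E:L_2(\mu;E)\to L_2(\mu';E)$. For a finite dimensional space $F$ put
$$\sq(F,E)=\inf\{d(F,G):\ G\text{ is a subspace of a quotient of }\ell_2(E)\}.$$

\begin{lemma}\label{test}
For every $T\neq0$, both $\sq(F,E)$ and $\sq(F^*,E^*)$ are at least $\|T\|_F/\|T\|_E$.
\end{lemma}

\begin{proof}
The norm of $T$ on an $\ell_2$-sum is the supremum of its norms on the summands, and it does not increase on passing to subspaces or quotients. Also $\|T\|_F\le d(F,G)\|T\|_G$. This gives the first bound. The second follows from the first and the identity $\|T^*\|_{E^*}=\|T\|_E$.
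\end{proof}

\subsection{Local estimates}

We use two known facts about an isometric twisted Hilbert space $Z$. Their constants are absolute, because the class is stable under $\ell_2$-sums.

\smallskip
\textbf{$K$-convexity.} The space $Z$ is superreflexive \cite{elp}, so Pisier's theorem \cite{pisier} on semigroups built from commuting contractive projections applies to $L_2(Z)$. It shows that the following orthogonal projections have norm $\lesssim1$ on $Z$-valued functions: the projection onto the linear functions of a Gaussian vector; and, on any finite product of probability spaces, the projection $\Pi$ onto the sums $\sum_sf_s(\omega_s)$ of mean zero functions of one variable.

\smallskip
\textbf{Cotype.} The Gaussian cotype $2$ constant of an $n$-dimensional subspace of $Z$, $n\geq 2$, is $\lesssim\log n$. This is the dual form of the type estimate of \cite{elp} and \cite[Theorem 6.2]{kp}, together with the fact that $n$ vectors suffice to compute the constant up to an absolute factor \cite[\S25]{tj}.

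\smallskip
A \emph{section} on a subspace $H\subset Z/Y$ is a linear map $s:H\to Z$ with $qs=\id_H$. The next lemma is standard.

\begin{lemma}\label{local}
Let $Z$ be an isometric twisted Hilbert space.
\begin{enumerate}
\item[(a)] If $g$ is a nondegenerate centered Gaussian vector in a finite dimensional subspace $H\subset Z/Y$, there is a section $s$ on $H$ with $\|sg\|_2\lesssim\|g\|_2$.
\item[(b)] Every $n$-dimensional subspace $F\subset Z$, $n\ge2$, satisfies $d(F,\ell_2^n)\lesssim\log n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Lift $g$ pointwise with control of the norm, and project the result onto the linear functions of $g$.

(b) Let $H=qF$, which we may assume nonzero. Given a probability $\mu$ on the unit sphere of $H$, apply (a) to a Gaussian vector with covariance $\int x\otimes x\,d\mu+n^{-1}\id_H$. The cotype estimate for $sH$ gives $\int\|sx\|^2d\mu\lesssim\log^2n$. By the minimax theorem \cite{sion} there is a single section with $L=\|s\|\lesssim\log n$. The Hilbert norm $N(z)=(L^{-2}|z-sqz|^2+|qz|^2)^{1/2}$ on $F$ satisfies $N(z)\lesssim\|z\|\lesssim LN(z)$.
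\end{proof}

\section{Two problems on duality}

\subsection{Problem 1}
\emph{How far can a twisted Hilbert space be from its dual?} Since $\ell_2^n\subset\ell_2(Z^*)$, Lemma \ref{local} gives $\sq(F,Z^*)\le C_Z\log n$ for every $n$-dimensional subspace $F$ of a twisted Hilbert space $Z$. This bound is attained.

\begin{theorem}\label{main}
There is a separable isometric twisted Hilbert space $\W$ with $1$-complemented subspaces $F_n$, $\dim F_n=n$, such that for all $n\geq 2$
$$\sq(F_n,\W^*)\gtrsim\log n\qquad\text{and}\qquad\sq(F_n^*,\W)\gtrsim\log n.$$
\end{theorem}

We first build the finite dimensional blocks. Let $p$ be an odd prime and $A=\mathbb F_p^2$. For $t\in\mathbb F_p$ and $a=(a_1,a_2)\in A$ put
$$\chi_t(a)=e^{2\pi i(a_1t^2+a_2t)/p},\qquad v_a=p^{-1/2}(\chi_t(a))_{t\in\mathbb F_p}\in\C^p.$$
The $v_a$ form the classical mutually unbiased bases \cite{ivanovic}. For $x\in\C^p$ write $x_a=\langle x,v_a\rangle$. By the evaluation of Gauss sums, $|\langle v_a,v_b\rangle|\le p^{-1/2}$ for $a\ne b$. Bounding the Gram matrix by its row sums gives
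\begin{equation}\label{gram}
\sum_{a\in S}|x_a|^2\le\Big(1+\frac{\#S}{\sqrt p}\Big)|x|^2\qquad(S\subset A).
\end{equation}
An unordered pair $\{t,t'\}$ is determined by $t+t'$ and $t^2+t'^2$. Expanding the fourth power, we get
\begin{equation}\label{four}
\frac1{p^2}\sum_a\Big|\sum_tc_t\chi_t(a)\Big|^4\le2\Big(\sum_t|c_t|^2\Big)^2,\quad\text{that is,}\quad\sum_a|x_a|^4\le2|x|^4.
\end{equation}

Set $\eta=p^{-1/16}$ and $\lambda(s)=\log_+(s/\eta)$. Define $\Phi_p:\C^p\to\C^A$ by $\Phi_p0=0$ and
$$\Phi_px=\Big(x_a\,\lambda\Big(\frac{|x_a|}{|x|}\Big)\Big)_{a\in A}.$$
The support of $\Phi_px$ is $S(x)=\{a:|x_a|>\eta|x|\}$. By \eqref{four} it has at most $2\eta^{-4}\le2\sqrt p$ elements.

\begin{lemma}
The map $\Phi_p$ is quasilinear with constant $6$.
\end{lemma}

\begin{proof}
Let $|x|+|y|=1$, $S=S(x)\cup S(y)\cup S(x+y)$ and $m_a=|x_a|+|y_a|$. By \eqref{gram}, $\sum_S|z_a|^2\le7|z|^2$ for all $z$, and so $\sum_Sm_a^2\le7$. We have $|\lambda(s)-\lambda(t)|\le|\log(s/t)|$. Hence, for $z\in\{x,y,x+y\}$ and $a\in S$,
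$$|(\Phi_pz)_a-z_a\lambda(m_a)|\le|z_a|\log\frac{m_a}{|z_a|}+|z_a|\log\frac1{|z|}\le\frac{m_a}e+|z_a|\log\frac1{|z|}.$$
The right side has $\ell_2(S)$-norm at most $2\sqrt7/e\le2$. Since $z\mapsto(z_a\lambda(m_a))_{a\in S}$ is linear, the lemma follows.
\end{proof}

Put $W_p=\C^A\oplus_{\Phi_p}\C^p$, a space of real dimension $2(p^2+p)$, and
$$\W=\ell_2\oplus_2\Big(\sum_pW_p\Big)_{\ell_2}.$$
The key property of $\W$ is that it accepts a class of operators which is not closed under taking adjoints.

\begin{proposition}\label{ext}
If $\mu,\mu'$ are probabilities on finite sets, every $T:L_2(\mu)\to L_2(\mu')$ satisfies
$$\|T\|_\W\lesssim\|T:L_{4/3}(\mu)\to L_6(\mu')\|.$$
\end{proposition}

\begin{proof}
It is enough to treat one block $W_p$; write $\Phi=\Phi_p$. Normalize $T$ so that it has norm at most $1$ from $L_{4/3}$ to $L_6$ on complex functions. It is then also a contraction $L_2\to L_6$, $L_{4/3}\to L_2$ and $L_2\to L_2$. Let $(U,X)$ be a random vector in $W_p$ with $\|U-\Phi X\|_2\le1$ and $\|X\|_2\le1$. Put $X'=TX$, so that $\|X'\|_2\le1$. We must show that $\|TU-\Phi X'\|_2\lesssim1$.

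Let $\sigma_a=\|X_a\|_2$ and $\tau_a=\max(\sigma_a,\eta)$. By \eqref{four} and Minkowski's inequality, $\sum_a\sigma_a^4\le2$. So at most $2\eta^{-8}=2\sqrt p$ indices have $\sigma_a>\eta^2$. Taking expectations in \eqref{gram} for these indices, and using $\sigma_a^6\le\eta^4\sigma_a^4$ for the others, we obtain
\begin{equation}\label{sigma}
\sum_{\sigma_a>\eta^2}\sigma_a^2\le3,\qquad\sum_a\frac{\sigma_a^6}{\tau_a^4}\le5.
\end{equation}

We compare $\Phi$ with the linear map $\Lambda x=(\lambda(\sigma_a)x_a)_a$. Put $w_a(x)=|x_a|1_{S(x)}(a)$, so that $\sum_aw_a(x)^2\le3|x|^2$, and
$$\rho_a(x)=w_a(x)\log_+\frac1{|x|}+\sigma_a|x|\,1_{\{\sigma_a>\eta\}}.$$
Then $\sum_a\rho_a(x)^2\le1+6|x|^2$, and for every $x$
\begin{equation}\label{point}
|(\Phi x-\Lambda x)_a|\le w_a(x)\log_+\frac{|x_a|}{\tau_a}+\rho_a(x).
\end{equation}
To check this, assume $x_a\ne0$ and let $s=|x_a|/|x|$. If $\lambda(s)>\lambda(\sigma_a)$, then $a\in S(x)$ and the left side equals $|x_a|\log(s/\tau_a)$. If $\lambda(s)<\lambda(\sigma_a)$, then $\sigma_a>\eta$ and the left side is at most $|x_a|\log(\sigma_a/s)\le\sigma_a|x|$.

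Apply \eqref{point} to $X$. Since $\log_+t\le\sqrt t$, we have $\|\log_+(|X_a|/\tau_a)\|_4\le1$. H\"older's inequality gives
$$\sum_a\|(\Phi X-\Lambda X)_a\|_{4/3}^2\le2\sum_a\big(\|w_a(X)\|_2^2+\|\rho_a(X)\|_2^2\big)\le20.$$
Hence $\|T(\Phi X-\Lambda X)\|_2^2\le20$.

Now apply \eqref{point} to $X'$. Here $\|X'_a\|_6=\|TX_a\|_6\le\sigma_a$. Using $\log_+t\le t^2$ and \eqref{sigma}, we get
$$\|\Phi X'-\Lambda X'\|_2^2\le2\sum_a\Big(\frac{\|X'_a\|_6^6}{\tau_a^4}+\|\rho_a(X')\|_2^2\Big)\le24.$$
Finally, $T$ commutes with $\Lambda$, so
$$TU-\Phi X'=T(U-\Phi X)+T(\Phi X-\Lambda X)+(\Lambda X'-\Phi X').\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Give $A$ and $\{\pm1\}^{2p}$ their uniform probabilities. Define $T_p:L_2(A)\to L_2(\{\pm1\}^{2p})$ by
$$T_pf=\sum_{t\in\mathbb F_p}\big(\E(f\operatorname{Re}\chi_t)\,\varepsilon_t+\E(f\operatorname{Im}\chi_t)\,\varepsilon'_t\big).$$
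By the dual form of \eqref{four}, the vector of coefficients has Euclidean norm $\lesssim\|f\|_{4/3}$. Khintchine's inequality gives $\|T_pf\|_6\lesssim\|f\|_{4/3}$. Thus $\|T_p\|_\W\lesssim1$ by Proposition \ref{ext}.

Consider the random vector $G=p^{-1/2}(\varepsilon_t+i\varepsilon'_t)_t$ in $\C^p$. It has $|G|=\sqrt2$. Each $G_a$ is a Rademacher sum with $2p$ coefficients of modulus $1/p$, so $\E|G_a|^6\lesssim p^{-3}$. Since $\lambda(s)\le(s/\eta)^2$,
$$\E|\Phi_pG|^2\le\eta^{-4}\sum_a\E|G_a|^6\lesssim p^{-3/4}.$$
So $(0,G)$ has norm $\lesssim1$ in $L_2(W_p)$. Its image under $T_p^*$ is the function $a\mapsto(0,v_a)$, and
$$\|(0,v_a)\|_{\Phi_p}\ge|(\Phi_pv_a)_a|=\lambda(1)=\tfrac1{16}\log p.$$
Therefore $\|T_p\|_{W_p^*}=\|T_p^*\|_{W_p}\gtrsim\log p$.

For $n\ge24$, let $p$ be the largest odd prime with $2(p^2+p)\le n$. By Bertrand's postulate, $\log p\gtrsim\log n$. Take $F_n=\ell_2^{\,n-2(p^2+p)}\oplus_2W_p$ and apply Lemma \ref{test} with $F=F_n^*$ and $E=\W$. For $n<24$ take $F_n=\ell_2^n$.
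\end{proof}

\subsection{Problem 2}
\emph{Is the Enflo--Lindenstrauss--Pisier space isomorphic to its dual?} We recall the definition in the form used in \cite{cc}. Split $\ell_2^{3^{n+1}}$ into three copies of $\ell_2^{3^n}$. Put $P_0=\id$, $\phi_0=0$, $P_{n+1}(x,y,z)=(x,y,0)$ and
$$\phi_{n+1}(x,y,z)=\Big(\phi_nx,\ \phi_ny,\ \frac{|P_ny|\,P_nx}{(|P_nx|^2+|P_ny|^2)^{1/2}}\Big).$$
Then $\ELP$ is the $\ell_2$-sum of the spaces $\ELP_n=\ell_2^{3^n}\oplus_{\phi_n}\ell_2^{3^n}$. The argument below applies equally to the variant in which the $P_n$ are omitted.

\begin{theorem}\label{elpthm}
For all $n\ge2$,
$$\sq(\ELP_n,\ELP^*)\gtrsim\sqrt{\log n}\qquad\text{and}\qquad\sq(\ELP_n^*,\ELP)\gtrsim\sqrt{\log n}.$$
Thus neither of $\ELP$, $\ELP^*$ is crudely finitely representable in a quotient of the other. In particular, $\ELP$ is not isomorphic to its dual, nor to a twisted Hilbert space generated by a centralizer.
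\end{theorem}

The assertion on centralizers follows from the rest, since those spaces are self-dual \cite{cabello}. We will find an inequality for sums of independent random vectors that holds in $\ELP$ and fails in $\ELP^*$.

We begin by unwinding the recursion. Index the coordinates by $\Gamma=\{0,1,2\}^n$. A \emph{node} is a word $\nu\in\{0,1\}^l$ of length $0\le l<n$. Let $I_\nu$ be the set of words in $\Gamma$ that begin with $\nu0$ and whose next letter, if there is one, is not $2$. Define $I'_\nu$ in the same way with $\nu1$, and let $B_\nu=I_\nu\cup I'_\nu$. Two different sets $B_\nu$ are disjoint, or else one lies in one of the two halves of the other.

For a positive measure $m$ on $\Gamma$, of total mass $|m|$, put
$$\theta_\nu(m)=\big(m(I'_\nu)/m(B_\nu)\big)^{1/2},\qquad L_mx=\big(\theta_\nu(m)\,x1_{I_\nu}\big)_\nu,$$
with $0/0=0$. The linear map $L_m$ takes values in $H_n=(\sum_\nu\ell_2(I_\nu))_{\ell_2}$ and does not change when $m$ is rescaled. Write $x^2$ for the measure $i\mapsto|x(i)|^2$, and set $\Phi x=L_{x^2}x$. Then $\phi_n$ is $\Phi$ followed by an isometric embedding of $H_n$, which places the $\nu$-th component among the words beginning with $\nu2$. So $\ELP_n$ is uniformly isomorphic to the sum of a Hilbert space and
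$$E_n=H_n\oplus_\Phi\ell_2(\Gamma),$$
and we may work with $E_n$. Put
$$h(m,m')=\sum_\nu m(B_\nu)\big(\theta_\nu(m)-\theta_\nu(m')\big)^2,$$
and note that $|\Phi x-L_{m'}x|^2\le h(x^2,m')$.

\begin{lemma}\label{entropy}
\begin{enumerate}
\item[(a)] If $m\le m'$, then $h(m,m')\le|m|\log(|m'|/|m|)\le|m'|-|m|$.
\item[(b)] If $x=\sum_s\varepsilon_sx_s$ and $\sum_sx_s^2\le m'$, then $\E|\Phi x-L_{m'}x|^2\le4|m'|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that, when $m$ is absolutely continuous with respect to $m'$,
\begin{equation}\label{kl}
h(m,m')\le\sum_{i\in\Gamma}m_i\log\frac{m_i}{m'_i}+|m|\log\frac{|m'|}{|m|}.
\end{equation}
By homogeneity we may assume that $m,m'$ are probabilities. The right side is then their relative entropy. The sets $\Gamma$, $B_\nu$, $I_\nu$, $I'_\nu$ and the singletons form a tree under inclusion, in which the children of $B_\nu$ are $I_\nu$ and $I'_\nu$. By the chain rule, the relative entropy is a sum of nonnegative terms, one for each vertex with children. The term of $B_\nu$ is $m(B_\nu)\sum\pi\log(\pi/\pi')$, where $\pi,\pi'$ are the conditional probabilities of the two children. Since $\sum\pi\log(\pi/\pi')\ge\sum(\sqrt\pi-\sqrt{\pi'})^2$, the claim follows.

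Part (a) is immediate from \eqref{kl}. For (b), take $m=x^2$ and use $\log t\le t$ to get $h(m,m')\le\sum_im_i^2/m'_i+|m'|$. Then use $\E m_i^2\le3(m'_i)^2$.
\end{proof}

Let $\Omega$ be a finite probability space. For $N\ge1$, define an isometry $J_N$ from $L_2(\Omega)$ into $L_2((\Omega\times\{\pm1\})^N)$ by
$$J_N\xi=N^{-1/2}\sum_{s=1}^N\varepsilon_s\xi(\omega_s).$$
For vector valued $\xi$ put $[\xi]_N=\|J_N\xi\|_2$, so that $[\xi]_1=\|\xi\|_2$. We now compute these norms in $E_n$.

Let $m=m(\omega)$ be a random measure on $\Gamma$ whose mean $\bar m$ has $|\bar m|\le1$. Call a node \emph{$N$-light} at $\omega$ if $m(\omega)(B_\nu)\le N\bar m(B_\nu)$, and \emph{$N$-heavy} otherwise. Define a random linear map by
$$\Lambda_Nx=\big(\theta^N_\nu x1_{I_\nu}\big)_\nu,\qquad
\theta^N_\nu(\omega)=\begin{cases}\theta_\nu(\bar m)&\text{if $\nu$ is $N$-light},\\ \theta_\nu(m(\omega))&\text{if $\nu$ is $N$-heavy}.\end{cases}$$

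\begin{lemma}\label{linear}
Let $\xi=(u,x):\Omega\to E_n$ satisfy $x^2\le m$ at every $\omega$. Then
\begin{enumerate}
\item[(a)] $[\xi]_N\lesssim1+\|u-\Lambda_Nx\|_2$ and $\|u-\Lambda_Nx\|_2\lesssim1+[\xi]_N$;
\item[(b)] $\|\Lambda_Nx-\Phi x\|_2\lesssim1+\|x\|_2\sqrt{\log N}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $m_s,u_s,x_s$ for the values at $\omega_s$. Put $M=\sum_{s\le N}m_s+N\bar m$ and $M'=M-m_1$. Then $M'$ is independent of $\omega_1$, $M'\ge N\bar m$ and $\E M'\le2N\bar m$.

\smallskip\noindent\textbf{Claim.} $\ \E\sum_\nu m_1(B_\nu)\big(\theta_\nu(M)-\theta_\nu^N(\omega_1)\big)^2\le6$.\smallskip

Consider first the nodes that are heavy at $\omega_1$. The maximal sets $B$ among their $B_\nu$ are disjoint. Apply Lemma \ref{entropy}(a) to the restrictions of $m_1\le M$ to such a set $B$. It shows that the heavy nodes inside $B$ contribute at most $M'(B)$. Given $\omega_1$, the expectation of $M'(B)$ is at most $2N\bar m(B)\le2m_1(B)$. So the heavy nodes contribute at most $2\E|m_1|\le2$.

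A light node has $m_1(B_\nu)\le M'(B_\nu)$. Hence
$$\sum_{\nu\text{ light}}m_1(B_\nu)\big(\theta_\nu(M)-\theta_\nu(M')\big)^2\le h(M',M)\le|m_1|.$$
By independence, and since $\bar m\le M'/N$,
$$\E\sum_\nu m_1(B_\nu)\big(\theta_\nu(M')-\theta_\nu(\bar m)\big)^2=\E\,h(\bar m,M'/N)\le\E|M'|/N-|\bar m|\le1.$$
So the light nodes contribute at most $4$, and the Claim is proved. As $x^2\le m$, it gives
\begin{equation}\label{claim}
\|L_Mx_1-\Lambda_N(\omega_1)x_1\|_2\le\sqrt6.
\end{equation}

(a) Write $J_N\xi=(U,X)$. Then $\|X\|_2=\|x\|_2\le1$. Lemma \ref{entropy}(b), with $m'=M/N$, gives $\|\Phi X-L_MX\|_2^2\le8$. The measure $M$ is symmetric in the $\omega_s$ and does not depend on the signs, so $\|U-L_MX\|_2=\|u_1-L_Mx_1\|_2$. By \eqref{claim}, the numbers $\|U-\Phi X\|_2$ and $\|u-\Lambda_Nx\|_2$ differ by at most $\sqrt8+\sqrt6$.

(b) Put $\alpha=\|x\|_2\le1$. By Lemma \ref{entropy}(a) and the concavity of $(s,t)\mapsto s\log(t/s)$,
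$$\E|\Phi x_1-L_Mx_1|^2\le\E\Big(|x_1|^2\log\frac{|M|}{|x_1|^2}\Big)\le\alpha^2\log\frac{2N}{\alpha^2}\le\alpha^2\log N+2.$$
Combine this with \eqref{claim}.
\end{proof}

From now on $N_0=1$ and $N_r=2^{2^r}$ for $r\ge1$.

\begin{proposition}\label{ineq}
For all $n,R,\Omega$ and all $\xi_1,\dots,\xi_R:\Omega\to E_n$,
$$\Big\|\sum_{r=1}^R2^{-r/2}\xi_r\Big\|_2\lesssim\Big(\sum_{r=1}^R[\xi_r]_{N_r}^2\Big)^{1/2}.$$
\end{proposition}

\begin{proof}
Write $\xi_r=(u_r,x_r)$ and $\alpha_r=\|x_r\|_2$. Since $\alpha_r\lesssim[\xi_r]_{N_r}$, it suffices to show that the left side is $\lesssim1$ when $\sum[\xi_r]^2_{N_r}\le1$ and $\sum\alpha_r^2\le1$. Let $(u,x)=\sum2^{-r/2}\xi_r$ and $m=\sum x_r^2$. By the Cauchy--Schwarz inequality $x^2\le m$. So Lemma \ref{linear} applies, with the same maps $\Lambda_N$, to $(u,x)$ and to each $\xi_r$.

Put $\Delta_l=\Lambda_{N_l}-\Lambda_{N_{l-1}}$. At each $\omega$, the range of $\Delta_l$ is carried by the nodes that are $N_{l-1}$-heavy and $N_l$-light. These ranges are therefore mutually orthogonal. By Lemma \ref{linear}(b), $\|\Delta_lx_r\|_2\lesssim1+2^{l/2}\alpha_r$. Now
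$$u-\Lambda_1x=\sum_r2^{-r/2}(u_r-\Lambda_{N_r}x_r)+\sum_{l=1}^R\Delta_l\Big(\sum_{r\ge l}2^{-r/2}x_r\Big).$$
The first sum has norm $\lesssim1$ by Lemma \ref{linear}(a). By orthogonality and Young's convolution inequality, the squared norm of the second is
$$\lesssim\sum_l\Big(2^{-l/2}+\sum_{r\ge l}2^{(l-r)/2}\alpha_r\Big)^2\lesssim1.$$
Lemma \ref{linear}(a) with $N=1$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{elpthm}]
Fix $n$, let $R=\lfloor\log_2n\rfloor$, and let $\Omega=\{0,1\}^n\subset\Gamma$ carry the uniform probability. Consider the operator
$$T(f_1,\dots,f_R)=\sum_{r=1}^R2^{-r/2}J_{N_r}^*f_r,$$
from $L_2$ of the disjoint union of the spaces $(\Omega\times\{\pm1\})^{N_r}$ to $L_2(\Omega)$. By Lemma \ref{test} it is enough to prove that $\|T\|_{\ELP}\lesssim1$ and $\|T\|_{E_n^*}\gtrsim\sqrt R$.

The projection $J_NJ_N^*$ is the product of three commuting orthogonal projections: the projection $\Pi$ of Section 2.3, the average over permutations of the $N$ factors, and the passage to the odd part under $\varepsilon\mapsto-\varepsilon$. The last two are contractive on vector valued functions. Hence $[J_N^*f]_N=\|J_NJ_N^*f\|_2\lesssim\|f\|_2$ for $f$ with values in any $E_{n'}$. Proposition \ref{ineq} gives $\|T\|_{E_{n'}}\lesssim1$ for all $n'$, and so $\|T\|_{\ELP}\lesssim1$.

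For $1\le k\le n$, define $S_k:\ell_2(\Gamma)\to H_n$ as follows: the $\nu$-th component of $S_kx$ is $k^{-1/2}x1_{I_\nu}$ if $\nu$ has length less than $k$, and $0$ otherwise. Then $\|S_k\|\le1$. Define $\beta_k:E_n\to E_n^*$ by
$$\langle\beta_k(u,x),(u',x')\rangle=\langle u',S_kx\rangle-\langle u,S_kx'\rangle.$$
We claim that $\|\beta_k\|\lesssim1$. Let both vectors have quasinorm at most $1$, and put $m'=x^2+x'^2$. By Lemma \ref{entropy}(a), $|u-L_{m'}x|\lesssim1$ and $|u'-L_{m'}x'|\lesssim1$. The operator $S_k^*L_{m'}$ is diagonal with real entries, so $\langle L_{m'}x',S_kx\rangle=\langle L_{m'}x,S_kx'\rangle$. This proves the claim.

Take $x(\omega)=e_\omega$ and $m=x^2$. Then $\bar m$ is uniform on $\Omega$. A node of length $l$ has $\bar m(B_\nu)=2^{-l}$ and $\theta_\nu(\bar m)=2^{-1/2}$, and it is $2^k$-light whenever $l<k$. Put
$$\xi_r=\beta_k(\Lambda_{N_r}x,\,x):\Omega\to E_n^*,\qquad k=2^r,\quad1\le r\le R.$$
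Lemma \ref{linear}(a) gives $[\xi_r]_{N_r}\lesssim1$. The vector $z(\omega)=(0,e_\omega)$ has norm $\lesssim1$ in $E_n$, because $\Phi e_\omega=0$. Moreover,
$$-\E\langle\xi_r,z\rangle=\E\langle\Lambda_{N_r}e_\omega,S_ke_\omega\rangle=\frac{\E\,\#\{j\le k:\omega_j=0\}}{\sqrt{2k}}=\frac{2^{r/2}}{\sqrt8}.$$
So $T$ maps $(J_{N_r}\xi_r)_{r\le R}$, which has norm $\lesssim\sqrt R$, to $\sum_r2^{-r/2}\xi_r$, which has norm $\gtrsim R$.
\end{proof}

\section{What a twisted Hilbert space shares with its dual}

\subsection{The Banach--Mazur distance}
Passing through Euclidean space gives $d(Z,Z^*)\lesssim\log^2n$ for an $n$-dimensional isometric twisted Hilbert space. One might expect this to be attained by a space that is extremal in both directions, but it is not.

\begin{theorem}\label{bm}
Every isometric twisted Hilbert space $Z$ of dimension $n\ge2$ satisfies
$$d(Z,Z^*)\lesssim d(Z,\ell_2^n)\lesssim\log n.$$
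Consequently, the supremum of $d(Z,Z^*)$ over these spaces has order $\log n$.
\end{theorem}

We use random orthogonal factorizations, in the manner of \cite{bg,dmt}. For arbitrary normed spaces, where further logarithmic factors appear, see \cite{gauss}. For an operator $a:\ell_2^k\to E$ put $\ell(a)=\|ag\|_2$, where $g$ is a standard Gaussian vector. Chevet's inequality for the orthogonal group \cite{bg,dmt} provides an orthogonal matrix $O$ with
\begin{equation}\label{chevet}
\|aOa^*:E^*\to E\|\lesssim\|a\|\,\ell(a)/\sqrt k.
\end{equation}

\begin{proof}
Let $\imath:Y\to Z$ be the inclusion, $H=Z/Y$, $k=\dim H$, $l=\dim Y$ and $D=d(Z,\ell_2^n)$. Replacing $Z$ by $Z^*$ if necessary, we assume $1\le k\le l$; the case $k=0$ is trivial. We identify $H$ and $Y$ with their duals.

A \emph{splitting} is a pair of linear maps $s:H\to Z$, $P:Z\to Y$ with $\imath P+sq=\id_Z$. It satisfies $qs=\id_H$, $P\imath=\id_Y$ and $Ps=0$. Any section $s$ of $q$, or any section $P^*$ of $\imath^*$, determines a splitting.

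\smallskip\noindent\textbf{Claim.} \emph{There is a splitting with $\|s\|,\|P\|\lesssim D$, $\ell(s)\lesssim\sqrt k$ and $\ell(P^*)\lesssim\sqrt l$.}\smallskip

For two splittings $(s,P)$ and $(s',P')$ put $V=P's$. Then $s-s'=\imath V$ and $P'-P=Vq$; in particular $V$ is an affine function of the pair. Let $\mu$ be a probability on the unit sphere of $H$, and let $w:H\to Y$ have Hilbert--Schmidt norm $\|w\|_{HS}\le1$. Consider
$$f=\frac1{D^2}\int\|sx\|^2d\mu+\frac{\ell(s)^2}k+\frac{\ell(P'^*)^2}l+\frac{\tr(w^*V)}{\sqrt k}.$$
This is convex in the pair of splittings. It is affine in $(\mu,w)$, which ranges over a compact convex set.

Fix $(\mu,w)$. Write $w=\sum_jw_j\langle\cdot,x_j\rangle y_j$, with $(x_j)$ and $(y_j)$ orthonormal and $w_j\ge0$. Then $\sum w_j\le\sqrt k$. Put
$$g_1=k^{-1/4}\sum_j\sqrt{w_j}\,\gamma_jx_j,\qquad g_1'=k^{-1/4}\sum_j\sqrt{w_j}\,\gamma_jy_j.$$
Let $g_2$ be a centered Gaussian vector with covariance $\int x\otimes x\,d\mu$, and let $g_H,g_Y$ be standard Gaussian vectors in $H,Y$. Take these three independent of each other and of the $\gamma_j$. Apply Lemma \ref{local}(a) in $Z$ to $g_1+g_2+g_H/\sqrt k$, and in $Z^*$ to $g_1'+g_Y/\sqrt l$. By Jensen's inequality, the resulting splittings make each of
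$$\|sg_1\|_2,\quad\|sg_2\|_2,\quad\ell(s)/\sqrt k,\quad\|P'^*g_1'\|_2,\quad\ell(P'^*)/\sqrt l$$
at most an absolute constant. Comparison with a Euclidean norm gives $\int\|sx\|^2d\mu\le D^2\|sg_2\|_2^2$. Also $\tr(w^*V)/\sqrt k=\E\langle sg_1,P'^*g_1'\rangle$. Hence $f\lesssim1$ for this pair.

By the minimax theorem, a single pair of splittings has $f\lesssim1$ for all $(\mu,w)$. For this pair,
$$\|s\|\lesssim D,\qquad\ell(s)\lesssim\sqrt k,\qquad\ell(P'^*)\lesssim\sqrt l,\qquad\|V\|_{HS}\lesssim\sqrt k.$$
Then $\|P\|\le1+\|s\|\lesssim D$ and $\ell(P^*)\le\ell(P'^*)+\|V\|_{HS}\lesssim\sqrt l$. The Claim follows.

By \eqref{chevet} there are orthogonal maps $O$ on $H$ and $O'$ on $Y$ with $\|sOs^*\|\lesssim D$ and $\|P^*O'P\|\lesssim D$. The operators
$$D^{-1}P^*O'P+q^*O^{-1}q:Z\to Z^*,\qquad D\,\imath\,O'^{-1}\imath^*+sOs^*:Z^*\to Z$$
have norms $\lesssim1$ and $\lesssim D$, respectively. Their composition is $\imath P+sq=\id_Z$. Thus $d(Z,Z^*)\lesssim D$, and $D\lesssim\log n$ by Lemma \ref{local}(b). For the last assertion, Theorem \ref{main} gives $d(F_n,F_n^*)\ge\sq(F_n,\W^*)\gtrsim\log n$.
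\end{proof}

\subsection{Common subspaces}
The strongest qualitative form of Theorem \ref{main} would be a nontrivial twisted Hilbert space $Z$ such that $\ell_2(Z)$ and $\ell_2(Z^*)$ have only Hilbertian subspaces in common. No such space exists.

\begin{theorem}\label{common}
If $Z$ and $Z'$ are nontrivial twisted Hilbert spaces, there is a nontrivial twisted Hilbert space that embeds in both $\ell_2(Z)$ and $\ell_2(Z')$.
\end{theorem}

We may assume that both spaces are isometric. The proof rests on the following lemma.

\begin{lemma}\label{AB}
Let $Z$ be a nontrivial isometric twisted Hilbert space and $0<\epsilon\le1/4$. There are $\delta>0$ and linear maps $A,B$, from the finitely supported sequences to the finitely valued random vectors in $Z$, such that $\|Aa\|_2\le|a|$ and
\begin{enumerate}
\item[(i)] $|a|/4\le\|Ba\|_2\le2|a|$;
\item[(ii)] $\|Aa-Ba\|_2\le\epsilon\sum_i|a_i|$;
\item[(iii)] $\|Aa\|_2\le2\epsilon$ whenever $|a|\le1$ and $\max_i|a_i|\le\delta$.
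\end{enumerate}
\end{lemma}

\begin{proof}
The space $Z$ fails cotype $2$. Otherwise $Z^*$ would have type $2$ by $K$-convexity. Maurey's extension theorem \cite{maurey} would then make $Y^\perp$ complemented in $Z^*$, and $Z$ would be trivial. So there are $z_1,\dots,z_K\in Z$ with $\sum\|z_j\|^2=1$ and $\|\sum\gamma_jz_j\|_2\le\epsilon$.

Let $\zeta$ be uniformly distributed over the $2K$ choices $\pm\sqrt Kz_j$, and let $\zeta_i$ be independent copies of it. The norm $\kappa$ of $a\mapsto\sum a_i\zeta_i$, from $\ell_2$ to $L_2(Z)$, is at least $1$. It is finite because $\zeta$ takes values in a finite dimensional space. Choose a finitely supported unit vector $b$ such that $\xi=\kappa^{-1}\sum b_i\zeta_i$ has $\|\xi\|_2\ge1/2$. Put $Aa=\sum a_i\xi_i$, with $\xi_i$ independent copies of $\xi$. Then $\|Aa\|_2\le|a\otimes b|=|a|$.

The centered Gaussian vector $g$ with the covariance of $\xi$ has $\|g\|_2\le\epsilon$. So (iii) follows from the finite dimensional central limit theorem, the fourth moments being uniformly bounded. Also $\|q\xi\|_2=\|qg\|_2\le\epsilon$. Let $y$ be a nearest point to $\xi$ in $Y$, chosen as an odd function of $\xi$. It has mean zero, $\|\xi-y\|_2\le\epsilon$ and $1/4\le\|y\|_2\le5/4$. Let $y_i$ be the corresponding function of $\xi_i$. Since $Y$ is a Hilbert space, $Ba=\sum a_iy_i$ satisfies (i) and (ii).
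\end{proof}

\begin{proof}[Proof of Theorem \ref{common}]
Let $\delta_1=1/2$. Given $\delta_j$, apply Lemma \ref{AB} to both $Z$ and $Z'$ with $\epsilon_j=2^{-j}\delta_j$. Choose $\delta_{j+1}\le\delta_j/2$ for which (iii) holds in both spaces. For $a\in\ell_2^N$, let $\Theta_ja$ be the restriction of $a$ to $\{i:|a_i|\le\delta_j|a|\}$. Put $\Theta a=(\Theta_ja)_j\in\ell_2(\ell_2^N)$; only finitely many terms are nonzero.

Let $A_j,B_j$ be the maps obtained for $Z$. For $u\in\ell_2(\ell_2^N)$ and $a\in\ell_2^N$ define
$$\Psi(u,a)=\Big(\big((A_j-B_j)a+B_ju_j\big)_j,\ a\Big).$$
For each $j$, only finitely many finitely valued random vectors are involved. So, by (i) and (ii), $\Psi$ is a linear map into a space isometric to a subspace of $\ell_2(Z)$.

Let $|a|=1$. Split $a=b_j+c_j+d_j$ according to whether $|a_i|>\delta_j$, $\delta_{j+1}<|a_i|\le\delta_j$ or $|a_i|\le\delta_{j+1}$. The $\ell_1$-norm of $b_j$ is at most $1/\delta_j$, so
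\begin{align*}
\|(A_j-B_j)a+B_j\Theta_ja\|_2&=\|(A_j-B_j)b_j+A_jc_j+A_jd_j\|_2\\
&\le2^{-j}+|c_j|+2\epsilon_j.
\end{align*}
The $c_j$ are disjointly supported, so the sum of the squares of these numbers is $\lesssim1$. Together with (i), this shows that $\|\Psi(u,a)\|$ is equivalent to $|u-\Theta a|+|a|$, with absolute constants.

Hence $\Theta$ is quasilinear, and $U_N=\ell_2(\ell_2^N)\oplus_\Theta\ell_2^N$ embeds in $\ell_2(Z)$, both uniformly in $N$. The same argument applies to $Z'$, with the same $\Theta$. So the twisted Hilbert space $(\sum_NU_N)_{\ell_2}$ embeds in $\ell_2(Z)$ and in $\ell_2(Z')$. It is nontrivial: $\|(0,e_i)\|_\Theta=1$, while for every choice of signs
$$\Big\|\sum_{i\le N}\pm(0,e_i)\Big\|_\Theta^2\ge N\cdot\#\{j:\delta_j\ge N^{-1/2}\},$$
and the last factor tends to infinity with $N$.
\end{proof}

\section{Further remarks and open questions}

The rates in Theorems \ref{main} and \ref{bm} are optimal. We do not know whether the rate $\sqrt{\log n}$ in Theorem \ref{elpthm} is. The examples of \cite{cc} have strictly singular quotient maps, whereas $\W$ and $\ELP$ contain complemented copies of $\ell_2$. It would be interesting to have a singular space with the properties in Theorem \ref{main}.

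Theorem \ref{common} shows that a nontrivial twisted Hilbert space $Z$ isomorphic to $\ell_2(Z)$ shares a non-Hilbertian subspace with its dual. The proof needs the $\ell_2$-sums in order to accommodate random vectors, and so it does not settle the following question.

\begin{prob*}
Does every nontrivial twisted Hilbert space have a non-Hilbertian subspace that embeds in its dual?
\end{prob*}

\end{document}
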